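\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \medbreak}
\def\Reals{{\bf R_+}}
\def\dist{\operatorname{dist}}
\def\C{{\cal C}}

\title{Packing cycles in dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\begin{document}
\maketitle
\begin{abstract}
Let $r\ge 3$, and let $G$ be a digraph with $\gamma$ nonadjacent pairs of vertices and no directed cycle of length
at most $r$. It is conjectured (by Chudnovsky, Seymour and Sullivan for $r=3$, and by Sullivan in general) that
some set of at most $2\gamma/((r+1)(r-2))$ edges meets every directed cycle. If so, $G$ has at most that many
edge-disjoint directed cycles, even fractionally.

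We do not prove the conjecture. We prove this packing bound, with its sharp constant and for every $r$, in two cases:
\begin{itemize}
\item for cycles of length $r+1$, with no further hypothesis on $G$;
\item for cycles of all lengths, when some minimum fractional feedback edge set gives every edge weight at most
$1/(r+1)$. For $r=3$, weights less than $1/3$ suffice.
\end{itemize}
The same argument gives the Caccetta--H\"aggkvist bound, for the average outdegree, in every digraph that decomposes
into shortest cycles.
\end{abstract}

\section{Introduction}
First, some definitions. Digraphs are finite, without loops or parallel edges, and paths and cycles are always
directed. A path may consist of one vertex. A digraph $G$ is {\em $r$-free} if it has no cycle with at most $r$ edges.
We write $\beta(G)$ for the least size of a set of edges meeting every cycle, and $\gamma(G)$ for the number of
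unordered pairs of distinct nonadjacent vertices. The set of nonnegative reals is denoted by $\Reals$.

Chudnovsky, Seymour and Sullivan~\cite{CSS} proved that $\beta(G)\le\gamma(G)$ when $G$ is $3$-free. They proposed
the case $r=3$ of the following, and the general case is due to Sullivan~\cite{Su}.

\begin{thm}\label{conj}
{\bf Conjecture.} If $r\ge 3$ and $G$ is $r$-free, then $\beta(G)\le \dfrac{2\gamma(G)}{(r+1)(r-2)}$.
\end{thm}

To see that this would be sharp, take a cycle with $r+1$ vertices, replace each vertex by a transitive tournament on
$k$ vertices, and replace each edge by all $k^2$ edges from one tournament to the next. The result has
$\beta=k^2$ and $\gamma=\frac12(r+1)(r-2)k^2$.

For $r=3$, the conjecture is proved in~\cite{CSS} for unions of two cliques and for circular interval digraphs.
The general bound was lowered to $0.88\gamma(G)$ by Dunkum, Hamburger and P\'or~\cite{DHP}, and to $0.8616\gamma(G)$ by
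Chen, Karson, Liu and Shen~\cite{CKLS}. For larger $r$, Fox, Keevash and Sudakov~\cite{FKS} obtained
$800\gamma(G)/r^2$, and Liang and Xu~\cite{LX} obtained $\gamma(G)/(r-2)$. Chen, Hou and Liu~\cite{CHL} recently treated a
bipartite analogue, and record the case $r=3$ as open.

This paper is about the linear relaxation of \ref{conj}. A {\em cover} of $G$ is a function
$\ell:E(G)\rightarrow\Reals$ such that $\ell(C)\ge 1$ for every cycle $C$. Here $\ell(C)$ is the sum of $\ell$ over
the edges of $C$, and we use the same notation for paths and walks. A cycle $C$ is {\em tight} if $\ell(C)=1$.
A {\em packing} is a function $y$ from the set of cycles to $\Reals$ such that $\sum_{C\ni e}y(C)\le 1$ for every
edge $e$. Its {\em size} is $|y|=\sum_C y(C)$, and it {\em uses} the cycles $C$ with $y(C)>0$.

By linear programming duality, the largest size of a packing equals the least total weight of a cover. We call this
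number $\nu^*(G)$, and call packings and covers that attain it {\em optimal}. The number of edge-disjoint cycles is at most
$\nu^*(G)$, and $\nu^*(G)\le\beta(G)$. Our main result is the following.

\begin{thm}\label{main}
Let $r\ge 3$ be an integer, let $G$ be a digraph with $n$ vertices, and let $\ell$ be a cover of $G$ with
$\ell(e)\le 1/(r+1)$ for every edge $e$. Then every packing $y$ that uses only tight cycles satisfies
$$|y|\le \frac{2\gamma(G)}{(r+1)(r-2)}\qquad\text{and}\qquad |y|\le \frac{n(n-1)}{r(r+1)}.$$
\end{thm}

In an $r$-free digraph, the constant function $1/(r+1)$ is a cover, and its tight cycles are those with $r+1$ edges.
So we obtain:

\begin{thm}\label{shortest}
If $r\ge 3$ and $G$ is $r$-free with $n$ vertices, then the number of pairwise edge-disjoint cycles with $r+1$ edges is
at most $2\gamma(G)/((r+1)(r-2))$, and at most $n(n-1)/(r(r+1))$. The same bounds hold for the size of every packing
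that uses only such cycles.
\end{thm}

Both bounds are sharp. In the example above, giving weight $k^{1-r}$ to each cycle with $r+1$ edges yields a packing of size
$k^2$, which attains the first. Now start with one vertex, and $j$ times over substitute a cycle with $r+1$ vertices
for every vertex. Then $n=(r+1)^j$, and the same construction at each of the $j$ levels gives a packing that attains
both bounds.

The original motive for \ref{conj} was the Caccetta--H\"aggkvist conjecture~\cite{CH}, which says that every
$r$-free digraph on $n$ vertices has a vertex of outdegree less than $n/r$. For $r=3$, the version that bounds both indegrees and
outdegrees follows from the recent proof of Seymour's second neighbourhood conjecture~\cite{OAI}
(see also~\cite{BCCT}). The second bound in \ref{shortest} gives another special case, for every $r\ge 3$: if the edges
of an $r$-free digraph decompose, even fractionally, into cycles with $r+1$ edges, then its {\em average}
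outdegree is at most $(n-1)/r$.

By complementary slackness, an optimal packing uses only cycles that are tight for every optimal cover. So
\ref{main} also applies to cycles of arbitrary lengths:

\begin{thm}\label{light}
Let $r\ge 3$. If $G$ has an optimal cover in which every edge has weight at most $1/(r+1)$, then
$\nu^*(G)\le 2\gamma(G)/((r+1)(r-2))$.
\end{thm}

For $r=3$ a weaker hypothesis is enough.

\begin{thm}\label{three}
If $G$ has an optimal cover in which exactly $h$ edges have weight at least $1/3$, then
$\nu^*(G)\le\frac12(\gamma(G)+3h)$. In particular, if $h=0$ then $\nu^*(G)\le\frac12\gamma(G)$.
\end{thm}

These results fall short of \ref{conj} in two ways. We have not been able to remove the hypothesis on the weights from
\ref{light}, and we obtain no new bound on $\beta(G)$. The second gap cannot be closed just by comparing $\beta$
with $\nu^*$, because \ref{conj} has asymptotically extremal examples quite unlike those above.

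\begin{thm}\label{random}
For every $k\ge 1$ there is a $3$-free digraph $G$ with $\gamma(G)=k(k-1)$, $\nu^*(G)\le k^2/4$, and
$\beta(G)\ge k^2/2-k^{3/2}\sqrt{2\ln (2k)}$.
\end{thm}
\Proof
Orient the edges of $K_{k,k}$ independently and uniformly at random. The result is $3$-free and has
$\gamma=k(k-1)$, and the constant cover $1/4$ shows that $\nu^*\le k^2/4$.
Fix a linear order of the vertices. By Hoeffding's inequality, the probability that fewer than $k^2/2-t$ edges point
backward is at most $\exp(-2t^2/k^2)$. For $t=k^{3/2}\sqrt{2\ln(2k)}$ this equals $(2k)^{-4k}$, and there are only $(2k)!$
orders. So for some orientation, every order has at least $k^2/2-t$ backward edges. This proves \ref{random}.~\bbox

The proofs of \ref{main} and \ref{three} start from an idea in the two cliques theorem of~\cite{CSS}: two edges
$ab,cd$ of a cycle determine two diagonals $(a,c),(b,d)$, and many disjoint pairs of edges should force many distinct
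diagonals. The pruning lemma of~\cite{OAI} studies the same four-point configuration by linear algebra. Here we use
the Cauchy--Schwarz inequality and the standard device of maximizing entropy. The inequality is proved in the next section,
it is applied to cycles in section 3, and the proofs are completed in section 4.

\section{Counting diagonals}

The following will be our only means of finding nonadjacent pairs.

\begin{thm}\label{diag}
Let $V$ be a nonempty finite set, and let $w_1,w_2:V^4\rightarrow\Reals$ satisfy the following:
\begin{enumerate}
\item for all $b,d\in V$, the matrix $(w_1(a,b,c,d))_{a,c\in V}$ has rank at most one;
\item for all $a,c\in V$, the matrix $(w_2(a,b,c,d))_{b,d\in V}$ has rank at most one;
\item $\sum_{c,d}w_1(a,b,c,d)\le 1$ for all $a,b$, and $\sum_{a,b}w_2(a,b,c,d)\le 1$ for all $c,d$.
\end{enumerate}
Then for all $\phi,\psi:V^2\rightarrow\Reals$,
$$\sum_{a,b,c,d}\sqrt{w_1(a,b,c,d)\,w_2(a,b,c,d)\,\phi(a,c)\,\psi(b,d)}\ \le\
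\Big(\sum_{a,c}\phi(a,c)\Big)^{1/2}\Big(\sum_{b,d}\psi(b,d)\Big)^{1/2}.$$
\end{thm}
\Proof
By conditions 1 and 2, there are nonnegative functions $s,t,p,q$ such that
$$w_1(a,b,c,d)=s(a,b,d)\,p(b,c,d),\qquad w_2(a,b,c,d)=t(a,c,d)\,q(a,b,c),$$
where $\sum_c p(b,c,d)=1$ for all $b,d$, and $\sum_b q(a,b,c)=1$ for all $a,c$. Condition 3 now says that
$\sum_d s(a,b,d)\le 1$ and $\sum_a t(a,c,d)\le 1$. The expression under the root on the left is the product of
$$\phi(a,c)\,q(a,b,c)\,s(a,b,d)\qquad\text{and}\qquad \psi(b,d)\,p(b,c,d)\,t(a,c,d).$$
Summing the first over $d$, then over $b$, and then over $a,c$ gives at most $\sum\phi$. Summing the second over $a$,
then over $c$, and then over $b,d$ gives at most $\sum\psi$. The result follows from the Cauchy--Schwarz inequality.
This proves \ref{diag}.~\bbox

To obtain the rank conditions we need an elementary fact. For a vector $z$ of nonnegative reals, let
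$H(z)=-\sum_i z_i\ln z_i$, where $0\ln 0=0$.

\begin{thm}\label{entropy}
Let $z_1,z_2,z_3,z_4$ be four coordinates of $z$, with $z_1,z_2>0$. For small real $\epsilon$, consider the operation
that subtracts $\epsilon$ from $z_1,z_2$ and adds $\epsilon$ to $z_3,z_4$. If no such operation that keeps $z$
nonnegative increases $H(z)$, then $z_1z_2=z_3z_4$.
\end{thm}
\Proof
For small $\epsilon>0$, the derivative of $H$ with respect to $\epsilon$ is
$$\ln\frac{(z_1-\epsilon)(z_2-\epsilon)}{(z_3+\epsilon)(z_4+\epsilon)}.$$
If $z_3z_4=0$ this is positive for all small $\epsilon>0$, a contradiction. So $z_3,z_4>0$, and $\epsilon$ may take either
sign. Hence the derivative vanishes at $\epsilon=0$. This proves \ref{entropy}.~\bbox

As a first application, we show that the linear orders play no part in the inequality of Ahlswede--Daykin type~\cite{AD}
on which the two cliques theorem rests. This will not be needed later. Theorem 2.2 of~\cite{CSS} is the case in which
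$X,Y$ are strict linear orders, since its domination hypothesis is equivalent, by the max-flow min-cut theorem, to
condition 2 below.

\begin{thm}\label{four}
Let $M,N$ be nonempty finite sets, and let $X\subseteq M^2$ and $Y\subseteq N^2$. Let $Q$ be the set of all $(i,j,j',i')$ with
$(i,i')\in X$ and $(j,j')\in Y$. Let $f_1,f_2,f_3,f_4:M\times N\rightarrow\Reals$ satisfy the following:
\begin{enumerate}
\item $f_1(i,j)f_2(i',j')\le f_3(i',j)f_4(i,j')$ for all $(i,j,j',i')\in Q$;
\item there exists $\pi:Q\rightarrow\Reals$ whose sum over $j',i'$ is $f_1(i,j)$, and whose sum over $i,j$ is
$f_2(i',j')$.
\end{enumerate}
Then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.\end{thm}
\Proof
Choose $\pi$ as in condition 2 with $H(\pi)$ maximum, and extend it by zero to $V^4$, where $V=M\cup N$.
Exchanging the first coordinates of two members of $Q$ that agree in the second and fourth coordinates gives two members of $Q$.
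Moving weight from the old pair to the new pair preserves condition 2. So by \ref{entropy}, $\pi$ satisfies condition 1 of
\ref{diag}, and similarly it satisfies condition 2.

Let $w_1=\pi/f_1(i,j)$ and $w_2=\pi/f_2(i',j')$, both taken to be zero where $\pi$ is zero. The divisions only rescale
rows or columns of the relevant matrices, so all the hypotheses of \ref{diag} hold. Take $\phi(i,j')=f_4(i,j')$ and
$\psi(j,i')=f_3(i',j)$, extended by zero. By condition 1, each term on the left in \ref{diag} is at least $\pi(i,j,j',i')$.
Since $\sum\pi=\sum f_1=\sum f_2$, this proves \ref{four}.~\bbox

\section{Switching tight cycles}

Throughout this section, $\ell$ is a cover of a digraph $G$, and $\theta>0$. The {\em length} of an edge, path or walk now
means its weight under $\ell$. Let $\C$ be the set of tight cycles all of whose edges have length at most $\theta$.
For vertices $u,v$ of a cycle $C$, let $C[u,v]$ be the path of $C$ from $u$ to $v$; it has just one vertex if $u=v$.
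Let $\dist(u,v)$ be the least length of a path of $G$ from $u$ to $v$.

A closed walk with at least one edge is an edge-disjoint union of cycles (counting edges with multiplicity). So it has length at least one, and if its
length is less than two then it is a cycle. It follows that for distinct vertices $u,v$ of a tight cycle $C$,
$$\dist(u,v)=\ell(C[u,v])\qquad\text{and}\qquad \dist(u,v)+\dist(v,u)=1,$$
since a shorter path from $u$ to $v$, followed by $C[v,u]$, would be a closed walk of length less than one.

For $0\le\rho<1-\theta$ and $C\in\C$, let $k_\rho(C)$ be the number of paths of $C$ that have length at most $\rho$ and are
maximal under inclusion with this property. Let $P_\rho$ be the set of ordered pairs $(u,v)$ of vertices that lie on a common
member of $\C$ and satisfy
$$\rho<\dist(u,v)\le\rho+\theta.$$
The next result is the main step.

\begin{thm}\label{corners}
For every packing $y$ that uses only members of $\C$, there is a packing $z$ of the same size, using only members of $\C$,
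such that
$$\sum_{C\in\C}z(C)\,k_\rho(C)\le |P_\rho|$$
for all $\rho$ with $0\le\rho<1-\theta$.
\end{thm}
\Proof
The packings of size $|y|$ that use only members of $\C$ form a nonempty compact set. Choose one of them, $z$, with $H(z)$
maximum. If $A$ is a path from $u$ to $v$ and $B$ is a path from $v$ to $u$, let $z(A,B)$ be the value of $z$ on the closed
walk $AB$ if this walk is a member of $\C$, and zero otherwise.
\\
\\
(1) {\em For all distinct vertices $u,v$, the matrix $(z(A,B))$, with rows indexed by the paths from $u$ to $v$ and columns by
the paths from $v$ to $u$, has rank at most one.}
\\
\\
We show that every $2\times 2$ minor vanishes. Let $A\ne A'$ and $B\ne B'$. We may assume that one of the two products in the
minor is nonzero, say $z(A,B)z(A',B')>0$. The closed walks $AB'$ and $A'B$ each have length at least one, and their lengths sum to
two. So both are tight cycles, and both belong to $\C$. Between them they use each edge as often as $AB$ and $A'B'$ do.
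Consequently, moving equal weight from $AB,A'B'$ to $AB',A'B$, or back, changes neither the total weight on any edge nor the size.
By \ref{entropy}, $z(A,B)z(A',B')=z(A,B')z(A',B)$. This proves (1).
\bigskip

For vertices $a,b,c,d$, let $w(a,b,c,d)$ be the sum of $z(C)$ over all $C\in\C$ such that $ab$ and $cd$ are both edges of $C$.
Fix $\rho$, and define
\begin{eqnarray*}
w_1(a,b,c,d)&=&w(a,b,c,d)\quad\text{if }\dist(b,c)\le\rho<\dist(b,d),\\
w_2(a,b,c,d)&=&w(a,b,c,d)\quad\text{if }\dist(b,c)\le\rho<\dist(a,c),
\end{eqnarray*}
with the value zero otherwise.
\\
\\
(2) {\em $w_1,w_2$ satisfy the hypotheses of \ref{diag}.}
\\
\\
Fix $b,d$. If $b=d$ then $w_1(a,b,c,d)=0$ for all $a,c$, so assume that $b\ne d$. Then $w(a,b,c,d)$ is the sum of $z(A,B)$ over all paths $A$ from $b$
to $d$ with last edge $cd$, and all paths $B$ from $d$ to $b$ with last edge $ab$. By (1), this is the product of a function of $c$
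and a function of $a$. With $b,d$ fixed, the condition in the definition of $w_1$ depends only on $c$. So condition 1 of
\ref{diag} holds. Condition 2 follows in the same way, by splitting cycles at $a,c$ and classifying the two paths by their first edges.

Now fix $a,b$, and let $C\in\C$ contain the edge $ab$. As $x$ runs along $C$ from $b$ to $a$, the number
$\dist(b,x)=\ell(C[b,x])$ does not decrease. Hence at most one edge $cd$ of $C$ satisfies $\dist(b,c)\le\rho<\dist(b,d)$, and so
$$\sum_{c,d}w_1(a,b,c,d)\le\sum_{C\ni ab}z(C)\le 1.$$
The bound for $w_2$ follows by running backward from $c$. This proves (2).
\bigskip

Let $C\in\C$, and let $C[b,c]$ be one of the paths counted by $k_\rho(C)$. Let $a$ be the vertex before $b$ in $C$, and let
$d$ be the vertex after $c$. Since $\rho<1-\theta$, the path omits at least two edges of $C$; so $a\ne c$ and $b\ne d$.
The paths $C[a,c]$ and $C[b,d]$ each extend $C[b,c]$ by one edge. By maximality, both have length more than $\rho$, and both have length at most
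$\rho+\theta$. Thus $(a,c),(b,d)\in P_\rho$, and
$$w_1(a,b,c,d)=w_2(a,b,c,d)=w(a,b,c,d).$$
Different paths of $C$ give different quadruples $(a,b,c,d)$. So if $\phi$ and $\psi$ are both the characteristic function of
$P_\rho$, the left side of the inequality in \ref{diag} is at least $\sum_C z(C)k_\rho(C)$, while the right side equals $|P_\rho|$.
This proves \ref{corners}.~\bbox

When all edges of $C$ have length $\theta$, we have $k_\rho(C)=1/\theta$. In general $k_\rho(C)$ can be smaller for particular values of
$\rho$, but it is at least $1/\theta$ on average.

\begin{thm}\label{average}
If $C\in\C$ and $0\le\sigma\le 1-2\theta$, then $\displaystyle\int_\sigma^{\sigma+\theta}k_\rho(C)\,d\rho\ge 1$.
\end{thm}
\Proof
Let $ab$ be an edge of $C$, with length $\lambda\le\theta$. Let $0=x_0\le x_1\le\cdots\le x_m$ be the lengths of the paths
$C[b,v]$, as $v$ runs along $C$ from $b$ to $a$. Consecutive terms differ by at most $\theta$, and $x_m=1-\lambda\ge 1-\theta$.
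Let $S$ be the union of the intervals $[x_i,x_i+\lambda)$, and let $W=[\sigma,\sigma+\theta)$.
\\
\\
(1) {\em If $\rho\in S\cap W$, then one of the paths counted by $k_\rho(C)$ starts at $b$.}
\\
\\
Let $c$ be the last vertex of $C[b,a]$ with $\ell(C[b,c])\le\rho$. Then $c\ne a$, since $\rho<1-\theta$, and $C[b,c]$ cannot be extended
forward without its length exceeding $\rho$. Since $\rho\in S$, we have $\ell(C[b,c])+\lambda>\rho$, so it cannot be extended backward either. This proves (1).
\\
\\
(2) {\em $S\cap W$ has measure at least $\lambda$.}
\\
\\
Choose $i$ maximum with $x_i\le\sigma$. Then $i<m$, and $\sigma<x_{i+1}\le\sigma+\theta$. If $x_{i+1}+\lambda\le\sigma+\theta$, then
$S\cap W$ includes $[x_{i+1},x_{i+1}+\lambda)$. Otherwise, $W\setminus S$ is contained in $[x_i+\lambda,x_{i+1})$, which has measure at most
$\theta-\lambda$. This proves (2).
\bigskip

Sum (2) over the edges $ab$ of $C$. By (1), the integral is at least $\ell(C)=1$. This proves \ref{average}.~\bbox

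\section{The packing bounds}

\noindent{\bf Proof of \ref{main}.}\ \
Let $\theta=1/(r+1)$. Then $\C$ is the set of all tight cycles. Choose $z$ as in \ref{corners}. By \ref{corners} and \ref{average},
$$\int_{j\theta}^{(j+1)\theta}|P_\rho|\,d\rho\ \ge\ \sum_{C\in\C}z(C)\int_{j\theta}^{(j+1)\theta}k_\rho(C)\,d\rho\ \ge\ |y|
\eqno(*)$$
for $j=0,1,\ldots,r-1$. Each ordered pair belongs to $P_\rho$ for a set of values of $\rho$ of measure at most $\theta$, and no pair $(u,u)$
belongs to any $P_\rho$. Summing $(*)$ over all $r$ values of $j$ therefore gives $r|y|\le\theta n(n-1)$, which is the second bound.

For the first bound, suppose that $\theta\le\rho<(r-1)\theta$ and $(u,v)\in P_\rho$. Then $\theta<\dist(u,v)<r\theta$, and so
$$\dist(v,u)=1-\dist(u,v)>\theta.$$
Every edge of $G$ has length at most $\theta$, so neither $uv$ nor $vu$ is an edge. There are $2\gamma(G)$ ordered pairs of distinct
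nonadjacent vertices. Summing $(*)$ over $1\le j\le r-2$ therefore gives $(r-2)|y|\le 2\theta\gamma(G)$. This proves \ref{main},
and with it \ref{shortest} and \ref{light}.~\bbox

\noindent{\bf Proof of \ref{three}.}\ \
Let $\ell$ be the given optimal cover, and call an edge {\em heavy} if its length is at least $1/3$. Choose $\theta$ with $0<\theta<1/3$ such that
every other edge has length at most $\theta$. An optimal packing uses only tight cycles, and the cycles containing a heavy edge have total weight at most $h$ in it.
Discarding these leaves a packing $y$ that uses only members of $\C$, with $|y|\ge\nu^*(G)-h$. Apply \ref{corners} with $\rho=\theta$.

Let $C\in\C$. Every edge of $C$ lies in one of the paths counted by $k_\theta(C)$, and three paths of length at most $\theta$ cannot
cover a cycle of length one. Hence $k_\theta(C)\ge 4$, and so $4|y|\le|P_\theta|$.

If $(u,v)\in P_\theta$, then $\dist(u,v)>\theta$ and $\dist(v,u)\ge 1-2\theta>\theta$. So either $u,v$ are nonadjacent, or they are the ends of a
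heavy edge. Consequently
$$4(\nu^*(G)-h)\le|P_\theta|\le 2\gamma(G)+2h.$$
This proves \ref{three}.~\bbox

\end{document}
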